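\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\V}{{\rm V}}
\newcommand{\Hh}{{\rm H}}

\begin{document}

\title{Nematic phase beyond mean field in two-dimensional frustrated Ising systems with power law interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the square-lattice Ising model in which a nearest-neighbor ferromagnetic exchange $J$ competes with an antiferromagnetic interaction $g/r^\alpha$. At zero field and weak frustration, mean-field theory predicts a nematic phase only for $\alpha<4$. We prove that the model has a nematic phase for every $\alpha\ge 10/3$, when $J/g$ lies in an explicit interval and a uniform field slightly exceeds its saturation value. We construct two pure states that are invariant under all lattice translations, have opposite nonzero nematic order parameters, and have summable connected correlations. One additional short-range exchange extends the result to every $\alpha>3$. We obtain the order parameter and the onset temperature to leading order, and show that the order appears on heating.
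\end{abstract}

\maketitle

\section{Introduction}

When a short-range attraction competes with a repulsion of longer range, a two-dimensional system tends to break up into stripes or bubbles. This happens in magnetic films, monolayers and copolymers~\cite{Seul}, and in correlated electron systems~\cite{KFE}. A striped state breaks both translations and rotations. The two symmetries need not be restored together, and a state that is homogeneous but still anisotropic is called nematic.

Barci, Ribeiro and Stariolo~\cite{BRS} asked how this phase depends on the range of the repulsion. For an Ising ferromagnet frustrated by a $1/r^\alpha$ interaction, at zero field and weak frustration, their mean-field calculation gives a nematic phase for $0<\alpha<4$ and none for faster decay. They warned that fluctuations might destroy it for $3<\alpha<4$. Later studies of continuum models included fluctuations through a screening approximation~\cite{SCSA} and an approximate map to an XY model~\cite{MSN}. The latter predicts long-range nematic order for $\alpha<2$ and quasi-long-range order otherwise. On the lattice there is Monte Carlo evidence for $\alpha=3$~\cite{Cannas}. The work closest to ours is that of Guerrero, Stariolo and Almarza~\cite{GSA}, who found a nematic phase near the saturation field of the $J_1$-$J_2$ model by cluster variation and simulation.

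Rigorous results for the power law model concern ground states~\cite{GLL,GS} and ferromagnetism~\cite{BCK}. Nematic order has been proved for lattice rods and dimers, whose shape is built into the model and whose interactions have finite range~\cite{HL,IVZ,DG,JL,He1,He2}. To our knowledge it has not been proved for the frustrated Ising model at any value of $\alpha$.

This leaves two questions: whether the nematic phase survives when all fluctuations are included, and whether $\alpha<4$ is necessary for it. We answer both by keeping the field term of the Hamiltonian of Ref.~\onlinecite{BRS}. Our main result is that this Hamiltonian has a nematic phase for every $\alpha\ge10/3$, including all $\alpha\ge4$. Near saturation the minority spins assemble into long straight rods. We find a regime in which the rods are dense enough to align, as in models of self-assembled rods~\cite{Tavares}, but too dilute to order in position.

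In Sec.~\ref{Model} we rewrite the model exactly as a gas of repelling clusters. In Sec.~\ref{Nematic} we state and prove the result and compute the order parameter and the onset temperature. Section~\ref{Conclusions} discusses its scope. Three appendices contain the supporting estimates.

\section{Model Hamiltonian and effective gas of rods}
\label{Model}

We place spins $S_i=\pm1$ on $\mathbb Z^2$, with
\beq
H=-\frac J2\sum_{\langle i,j\rangle}S_iS_j+\frac g2\sum_{(i,j)}\frac{S_iS_j}{r_{ij}^\alpha}+B\sum_iS_i .
\label{H}
\eeq
The first sum is over nearest neighbors and the second over all pairs, each counted once. We take $J,g>0$ and $\alpha>3$. A large field turns the spins down, so we keep track of the up spins, $n_i=(1+S_i)/2$. Up to a constant,
\beq
\frac H{2g}=\sum_{(i,j)}\frac{n_in_j}{r_{ij}^\alpha}-\frac Jg\sum_{\langle i,j\rangle}n_in_j+\Big[\frac Jg-\zeta(\alpha)+h\Big]\sum_in_i ,
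\label{gas}
\eeq
where $\zeta$ is the Riemann function and
\beq
h=\frac{B-B_s}{g},\qquad B_s=\frac g2\sum_{j\ne0}r_{0j}^{-\alpha}-J-g\zeta(\alpha).
\eeq
We measure energies in units of $2g$ and put $\beta=2g/T$.

A \emph{cluster} $\gamma$ is a finite set of $|\gamma|$ up spins connected by nearest-neighbor bonds. By Eq.~(\ref{gas}), a straight cluster of length $\ell$ has energy
\beq
E=\varepsilon+t(\ell)+h\ell,\qquad \varepsilon=\frac Jg-\zeta(\alpha-1),\qquad t(\ell)=\sum_{r>\ell}\frac{r-\ell}{r^\alpha}\le\ell^{2-\alpha}.
\label{straight}
\eeq
Thus $\varepsilon$ is the cost of the two ends of a long rod. In a general cluster, call a maximal straight segment of at least two sites a \emph{run}, and a site that belongs to two runs a \emph{junction}. Appendix~\ref{AppE} shows that a cluster with $k\ge1$ runs and $j$ junctions satisfies
\beq
E(\gamma)\ge h|\gamma|+\varepsilon k+\Delta j,\qquad\Delta=\varepsilon_\alpha-\varepsilon .
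\label{energy}
\eeq
The number $\varepsilon_\alpha$ is given by Eq.~(\ref{epsalpha}) and is positive for all $\alpha\ge10/3$. From now on we assume
\beq
0<\varepsilon<\varepsilon_\alpha .
\label{window}
\eeq
This covers, for example, $1.203\le J/g\le1.244$ at $\alpha=4$ and $1.037\le J/g\le1.082$ at $\alpha=6$. Every cluster then has positive energy for $h\ge0$, while long rods have negative energy for $h<0$. Since distinct clusters repel, $B_s$ is the saturation field. We take $h>0$ and define
\beq
z=e^{-\beta\varepsilon},\qquad L=\frac1{\beta h}=\frac{T}{2(B-B_s)},\qquad\lambda=zL^3 .
\eeq
Free rods would have typical length $L$ and number density of order $zL$. Two perpendicular rods exclude an area of order $L^2$, so $\lambda$ measures the tendency to align.

A configuration with finitely many up spins is a finite set $\omega$ of clusters. Its Boltzmann weight is
\beq
W(\omega)=\prod_{\gamma\in\omega}w(\gamma)\prod_{\{\gamma,\gamma'\}\subset\omega}[1-f(\gamma,\gamma')],\qquad w=e^{-\beta E}.
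\eeq
Here $f=1$ if the clusters overlap or contain neighboring sites. Otherwise $1-f$ is the Boltzmann factor of their repulsion. For $\beta\ge1$,
\beq
0\le f(\gamma,\gamma')\le\min\Big\{1,\ \beta\sum_{i\in\gamma,\,j\in\gamma'}r_{ij}^{-\alpha}\Big\}.
\label{f}
\eeq
Throughout, $C$ and $c$ are positive constants that depend only on $\alpha$ and $\varepsilon$. A constant $C'$ may also depend on $\beta$ and $h$, but not on the volume. A \emph{shape} is a cluster up to translation. Appendix~\ref{AppS} shows that, if $L\ge1$ and $512\lambda e^{-\beta\Delta}\le1$,
\beq
\sum_{\rm shapes}w(\gamma)e^{|\gamma|/2L}\le CzL,\qquad
\sum_{\text{shapes with }j\ge1}w(\gamma)e^{|\gamma|/2L}\le CzL\,\lambda e^{-\beta\Delta}.
\label{shapes}
\eeq

We need some elementary consequences of repulsion. For a family $\mathcal A$ of clusters let $Z(\mathcal A)=\sum_{\omega\subset\mathcal A}W(\omega)$ and $w(\mathcal A)=\sum_{\gamma\in\mathcal A}w(\gamma)$. Let $I(\mathcal A,\mathcal B)$ be the sum of $w(\gamma)w(\gamma')f(\gamma,\gamma')$ over $\gamma\in\mathcal A$, $\gamma'\in\mathcal B$. Dropping factors $1-f$ gives, for distinct clusters and disjoint families,
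\beq
P(\gamma_1,\dots,\gamma_k\in\omega)\le\prod_iw(\gamma_i),\qquad Z(\mathcal A\cup\mathcal B)\le Z(\mathcal A)Z(\mathcal B),\qquad Z(\mathcal A)\le e^{w(\mathcal A)}.
\label{upper}
\eeq
In the other direction,
\beq
\ln Z\Big(\bigcup_i\mathcal A_i\Big)\ge\sum_i\ln Z(\mathcal A_i)-\sum_{i<j}I(\mathcal A_i,\mathcal A_j),\qquad \ln Z(\mathcal A)\ge w(\mathcal A)-I(\mathcal A,\mathcal A).
\label{lower}
\eeq
To prove the first bound, replace $f$ by $sf$ between different families and integrate $d\ln Z/ds$ from $0$ to $1$. Each pair contributes $-f(\gamma,\gamma')$ times a ratio that is at most $w(\gamma)w(\gamma')$. The second bound follows by taking families of one cluster and using $f(\gamma,\gamma)=1$.

Equation~(\ref{upper}) remains true under any restriction on $\omega$ that is preserved by deleting clusters. So does Eq.~(\ref{lower}), provided a union of allowed configurations of the families is allowed.

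\section{Exact theory for the nematic order parameter}
\label{Nematic}

In a translation-invariant Gibbs state, the order parameter of Ref.~\onlinecite{BRS}, taken per site, is
\beq
Q=\langle S_iS_{i+\hat x}-S_iS_{i+\hat y}\rangle=4\langle n_in_{i+\hat x}-n_in_{i+\hat y}\rangle .
\eeq

\medskip\noindent\textbf{Theorem.} \emph{Let $\alpha\ge10/3$ and assume Eq.~(\ref{window}). There are positive constants $\beta_0$, $\theta$ and $\lambda_1<\lambda_0$, depending only on $\alpha$ and $\varepsilon$, such that the following holds for $\beta\ge\beta_0$ and $B>B_s$.}

\emph{(a) If $\lambda\le\lambda_1$, every translation-invariant Gibbs state has $Q=0$.}

\emph{(b) If $\lambda_0\le\lambda\le e^{\theta\beta}$, there are two extremal Gibbs states, related by the interchange of the axes. Each is invariant under all lattice translations, and}
\beq
Q=\pm4zL^2\,[1+o(1)],\qquad|\langle S_iS_j\rangle-\langle S_i\rangle\langle S_j\rangle|\le C'r_{ij}^{-4\alpha/5}.
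\label{result}
\eeq
\emph{The $o(1)$ tends to zero as $\lambda\to\infty$, uniformly in $\beta$, and $Q\neq0$ throughout this range.}
\medskip

Since $4\alpha/5>2$, the connected structure factor is continuous and has no Bragg peak.

The proof uses only lattice symmetry, $\alpha>3$, and Eqs.~(\ref{straight}), (\ref{energy}), (\ref{window}) and (\ref{f}). It therefore applies to two further models, treated in Appendix~\ref{AppE}. One is Eq.~(\ref{H}) for \emph{any} $\alpha>3$, with an added ferromagnetic exchange $J'=2^{-\alpha}g$ between spins at distance two. The other is the $J_1$-$J_2$ model with ferromagnetic $J_1$ and antiferromagnetic $J_2>2|J_1|$.

\medskip\noindent\emph{The isotropic regime.}
Add $s\sum_i(n_in_{i+\hat x}-n_in_{i+\hat y})$ to Eq.~(\ref{gas}), with $s$ complex. By the Koteck\'y--Preiss criterion for repulsive gases~\cite{KP}, the partition function of a finite family has no zero if, for some $a\ge0$ and all $\gamma$,
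\beq
\sum_{\gamma'}|w(\gamma')|f(\gamma,\gamma')e^{a(\gamma')}\le a(\gamma).
\label{KP}
\eeq
The weights increase with $L$, so it suffices to check this at $\lambda=\lambda_1$, where $L$ is exponentially large in $\beta$. Take $a=(1+|\gamma|/L)/4$ and $|s|\le1/(8\beta L)$. Then $s$ changes $|w|$ by at most a factor $e^{|\gamma|/8L}$.

A cluster is covered by $C(1+|\gamma|/L)$ squares of side $L$. Hence a shape $\gamma'$ has at most $C(L+|\gamma|)(L+|\gamma'|)$ positions within distance $L$ of $\gamma$. By Eq.~(\ref{f}), the sum of $f$ over the other positions is at most $C\beta L^{2-\alpha}|\gamma||\gamma'|$. Equation~(\ref{shapes}) now bounds the left side of Eq.~(\ref{KP}) by $C\lambda_1a(\gamma)$, so the criterion holds for small $\lambda_1$.

By Vitali's theorem the free energy is analytic at $s=0$, and by symmetry it is even. Translation-invariant Gibbs states are tangents to the free energy~\cite{Georgii}, and (a) follows.

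\medskip\noindent\emph{Coarse graining.}
We now assume $\lambda_0\le\lambda\le e^{\theta\beta}$, with $\lambda_0$ large and $\theta=\min(\Delta,\varepsilon/13)/30$. Put
\beq
R=\lceil\ln^2\lambda\rceil,\quad N=\lceil\lambda^{1/3}\rceil,\quad K=\lfloor L/N\rfloor,\quad\sigma=\lambda^{2/3},\quad\delta=\lambda^{-3/10},\quad\eta=\lambda^{-11/20}.
\eeq
We write $a\lesssim b$ for $a\le CR^Cb$. A domain wall will cost $\delta\lambda$ per block, and the errors will be $\lesssim\sigma$, which is much smaller.

Tile the lattice with square \emph{cells} of side $K$, grouped into \emph{blocks} of $N\times N$ cells, symmetrically in the two axes. A block has side $L[1-o(1)]$. We label blocks by $x,y\in\mathbb Z^2$ and measure their distances in the maximum norm. For a set $\Lambda$ of blocks, $|\partial\Lambda|$ is its perimeter. Its \emph{layer} $\Lambda^{\rm b}$ consists of its blocks within distance $R$ of the complement, so $|\Lambda^{\rm b}|\lesssim|\partial\Lambda|$.

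A cluster is \emph{anchored} at the center of its bounding rectangle, with coordinates rounded down. We reserve the word \emph{rod} for straight clusters with $2\le\ell\le RL$ and call all other clusters \emph{defects}. A rod stays within distance $R-2$ of the block of its anchor. Rods with $\ell\ge K$ have weight $ze^{-\ell/L}[1-o(1)]$. The vertical rods anchored in a block have total weight $M\le\lambda$.

A pair of clusters is \emph{crossing} if it consists of a horizontal and a vertical rod with a common site. Their anchors are then within $R-2$ blocks of each other. All other pairs are \emph{weak}. Writing $\gamma\in x$ for a cluster anchored in $x$, Appendix~\ref{AppS} shows that
\beq
\sum_{\text{defects }\gamma\in x}w(\gamma)e^{|\gamma|/2L}\le\lambda^{-20},\qquad
\sum_{\substack{\gamma\in x,\ \gamma'\in y\\ \rm weak}}w(\gamma)w(\gamma')f(\gamma,\gamma')^2\le\frac{\lambda^{-10}}{(1+|x-y|)^{2\alpha}}.
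\label{weak}
\eeq
The total weight in a block is at most $3\lambda$. By the Schwarz inequality, weak pairs contribute at most $3\lambda^{-4}(1+|x-y|)^{-\alpha}$ to $I$ between two blocks. Hence
\beq
I_{\rm weak}(x,\mathbb Z^2)\le1,\qquad I_{\rm weak}(\Lambda,\Lambda^c)\le|\partial\Lambda| .
\label{perimeter}
\eeq
For the second bound, at most $2|v||\partial\Lambda|$ pairs $x\in\Lambda$, $y\notin\Lambda$ have $y-x=v$, and $\sum_{v\neq0}|v|^{1-\alpha}$ converges because $\alpha>3$.

As in Refs.~\onlinecite{HP,He1}, we detect orientation through rods that pass across a box. A horizontal (vertical) rod \emph{traverses} a cell if it contains a whole row (column) of it. Let $U$ be the set of cells traversed by horizontal rods of $\omega$.

Call a rod \emph{short} if $\ell<3K$. Short rods have weight at most $6\sigma$ per block. Every other rod traverses the cell of its anchor. Such a rod is \emph{compatible} with $U$ if it is horizontal and traverses only cells of $U$, or vertical and traverses no cell of $U$. If $W(\omega)>0$, every rod of $\omega$ is short or compatible.

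The \emph{deficit} of a cell is the weight of all non-short vertical rods anchored there, minus the weight of the compatible rods anchored there. It is nonnegative, because only one orientation can be compatible in a given cell. A block is \emph{bad} if the deficits of its cells add up to at least $\delta\lambda$, and \emph{good} otherwise.

Call a cell of $U$ \emph{obstructed} if its row of cells contains a cell outside $U$ at most $2N$ cells away. Call a cell outside $U$ obstructed if its column contains a cell of $U$ at most $2N$ cells away. No rod with $5L\le\ell\le6L$ anchored in an obstructed cell is compatible, so such a cell has deficit at least $c\lambda/N^2$. A good block therefore has at most $C\delta N^2$ obstructed cells.

Give a good block type H if one of its rows of cells lies in $U$, and type V otherwise. Three facts follow.
\begin{enumerate}
\item In a V block all cells of $U$ are obstructed, and in an H block all cells outside $U$ are. These minority cells form a fraction at most $C\delta$ of the block.
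\item Good blocks with a common edge have the same type. If an H and a V block were side by side, all cells of $U$ in the H block would be obstructed. If one were above the other, all cells outside $U$ in the V block would be.
\item A compatible horizontal rod anchored in a V block has $\ell\le C\delta L$. Indeed, it traverses at least $\min(N/2,\ell/4K)$ cells of the block, and every cell of the block in those columns is obstructed. Such rods are anchored in $U$, so their total weight is at most $C\delta^2\lambda\le\sigma$. The same holds for vertical rods in an H block.
\end{enumerate}

\medskip\noindent\emph{Contours.}
Take all blocks within distance $2R$ of a bad block and split this set into components connected through edges or corners. Each component is a \emph{collar}, and its bad blocks form a \emph{contour} $\Gamma$. The complement of a collar has one unbounded edge-connected component, and possibly bounded ones, the \emph{holes}.

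In each such component $X$, the blocks touching the collar form an edge-connected set~\cite{Timar}. The $R$-neighborhood of this set lies at distances from $R+1$ to $3R+1$ from $\Gamma$, so it consists of good blocks. By fact 2 they have a common type, which we call the type of $X$. They include the layer $X^{\rm b}$.

A collar together with its holes is a \emph{hull}. Hulls are nested or disjoint, and contours with maximal hulls are \emph{outer}. A block outside all hulls can be joined to infinity through good blocks by going around the maximal hulls. It is therefore of type V, as is the unbounded component of every outer contour. At most $(CR^2)^k$ contours of $k$ blocks contain a given block, and their hulls have diameter at most $CRk$.

For a finite set $\Lambda$ of blocks, let $\mathcal P^\V(\Lambda)$ contain all clusters anchored in $\Lambda$ except the horizontal rods anchored in $\Lambda^{\rm b}$. Define $\mathcal P^\Hh(\Lambda)$ with the orientations interchanged. Their partition functions obey $Z^\Hh(\Lambda)=Z^\V(\Lambda^*)$, where $\Lambda^*$ is the mirror image of $\Lambda$ in the diagonal.

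In the spirit of Zahradn\'\i k's form of Pirogov--Sinai theory~\cite{Z}, we truncate large domains. Call a block \emph{heavy} if at least half of its cells are in $U$. At \emph{level} $m=0,1,\dots$ we forbid edge-connected sets of heavy blocks of diameter $m$ or more, and write $Z_m^\V(\Lambda)$ for the restricted sum. The restriction is void if $m>{\rm diam}\,\Lambda$, and it is preserved by deleting clusters.

For disjoint $\Lambda$ and $\Lambda'$, all pairs between $\mathcal P^\V(\Lambda)$ and $\mathcal P^\V(\Lambda')$ are weak, and their heavy blocks cannot be adjacent. Thus Eq.~(\ref{lower}) applies to them. We denote by $\mu_{m,\Sigma}$ the distribution defined by $Z_m^\V(\Sigma)$ on a square $\Sigma$ of blocks.

One local estimate is needed first. Call a horizontal rod \emph{tiny} if $\ell<\eta L$. Call a block a \emph{gap} if it anchors a horizontal rod of $\omega$ that is not tiny, although all blocks within distance $R$ are of type V. For distinct blocks,
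\beq
\mu_{m,\Sigma}(x_1,\dots,x_k\text{ are gaps})\le\exp(-k\lambda^{2/5}).
\label{gap}
\eeq
To see this, cut each block into vertical slabs of width between $\eta L/10$ and $\eta L/5$. In a gap, a horizontal rod spans one of them. Choose one slab in each $x_i$, in at most $(10/\eta)^k$ ways.

Let $\mathcal A$ be the vertical rods anchored in the chosen slabs with $3L\le\ell\le4L$. None of them can be present, and $w(\mathcal A)\ge ck\eta\lambda$. Let $\mathcal B$ be the horizontal rods that cross a member of $\mathcal A$. By fact 3, those present have $\ell\le C\delta L$, and the members of $\mathcal B$ of such length have total weight at most $Ck\delta^2\lambda$.

With $\mathcal R=\mathcal P^\V(\Sigma)\setminus(\mathcal A\cup\mathcal B)$, the event has weight at most $Z_m(\mathcal R)e^{Ck\delta^2\lambda}$. Equations~(\ref{lower}) and (\ref{perimeter}) give $Z_m^\V(\Sigma)\ge Z_m(\mathcal R\cup\mathcal A)\ge Z_m(\mathcal R)e^{w(\mathcal A)-2k}$. Since $\eta\lambda=\lambda^{9/20}$ and $\delta^2\lambda=\lambda^{2/5}$, Eq.~(\ref{gap}) follows.

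\medskip\noindent\emph{Orientational order.}
We prove two estimates together by induction on $m$, with constants independent of $m$. For every square and distinct contours with $|\Gamma|=\sum_i|\Gamma_i|$ blocks in total,
\beq
\mu_{m,\Sigma}(\Gamma_1,\dots,\Gamma_k\text{ are outer contours})\le e^{-\delta\lambda|\Gamma|/2}.
\label{Peierls}
\eeq
For every finite edge-connected $\Lambda$,
\beq
\big|\ln Z_m^\V(\Lambda)-\psi_m|\Lambda|\big|\lesssim\sigma|\partial\Lambda|,\qquad\psi_m=\limsup_{|\Sigma|\to\infty}\frac{\ln Z^\V_m(\Sigma)}{|\Sigma|}.
\label{surface}
\eeq

We first derive Eq.~(\ref{Peierls}) at level $m$ from Eq.~(\ref{surface}) at level $m-1$. Fix $U$ on the blocks within distance $4R$ of the contours. There are at most $\exp(CR^2\sigma|\Gamma|)$ choices. A choice determines the types of the holes and the compatible rods in the collars and layers.

Let $X_1,X_2,\dots$ be the holes of type H. Each lies in $\Sigma$, and its boundary is covered by a connected heavy set of diameter at least ${\rm diam}\,X_i+2R$. So there are no such holes at $m=0$, which starts the induction. In general ${\rm diam}\,X_i<m-1$, and Eq.~(\ref{surface}) for $X_i$ and $X_i^*$ gives
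\beq
\ln Z^\Hh(X_i)-\ln Z^\V(X_i)\lesssim\sigma|\partial X_i| .
\label{flip}
\eeq

Let $Y$ be the part of the collars inside $\Sigma$. It contains the contours, since blocks outside $\Sigma$ have no deficit. Let $\Lambda_0$ be what remains of $\Sigma$ after removing $Y$ and the $X_i$. A cluster of $\omega$ outside $\mathcal P^\V(\Lambda_0)$ and the $\mathcal P^\Hh(X_i)$ is either anchored in $Y$ or is a rod of the minority orientation in a layer. By Eq.~(\ref{upper}), fact 3 and the definition of a bad block, the configurations considered have total weight at most
\beq
Z_m^\V(\Lambda_0)\prod_iZ^\Hh(X_i)\,\exp\big[M|Y|-\delta\lambda|\Gamma|+CR^2\sigma|\Gamma|\big].
\eeq
For a lower bound we fill $Y$ with vertical rods only and use $\mathcal P^\V$ in the holes. Since $|Y|+\sum_i|\partial X_i|\le CR^2|\Gamma|$, Eqs.~(\ref{lower}) and (\ref{perimeter}) give
\beq
Z_m^\V(\Sigma)\ge Z_m^\V(\Lambda_0)\prod_iZ^\V(X_i)\,\exp\big[M|Y|-CR^2|\Gamma|\big].
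\eeq
We divide, use Eq.~(\ref{flip}) and sum over $U$. Because $\delta\lambda=\lambda^{7/10}\gg R^C\sigma$, this proves Eq.~(\ref{Peierls}).

We next derive Eq.~(\ref{surface}) from Eq.~(\ref{Peierls}) at the same level. A block that anchors a non-tiny horizontal rod is a gap or lies within distance $R$ of a hull. By Eqs.~(\ref{gap}) and (\ref{Peierls}) this has probability at most $2\exp(-\lambda^{2/5})$. The number of horizontal rods in a block has second moment at most $\lambda^2+\lambda$, by Eq.~(\ref{upper}). Tiny rods have weight at most $\eta\lambda$ per block. The Schwarz inequality therefore gives, in every block,
\beq
\langle\text{number of non-tiny horizontal rods}\rangle\le1/\lambda,\qquad\langle\text{number of horizontal rods}\rangle\le\sigma .
\label{density}
\eeq

Let $\Lambda$ be any finite set of blocks, and consider the $A$ translates $\Lambda+a$ that meet $\Sigma$. Let $\omega_a$ be the part of $\omega$ anchored in $\Lambda+a$, and $\nu_a$ the number of its horizontal rods anchored in the layer of $\Lambda+a$. Each cluster belongs to exactly $|\Lambda|$ of the $\omega_a$, and each pair to at most $|\Lambda|$. If $W_m$ is the weight including the restriction, it follows that $W_m(\omega)\le\prod_aW_m(\omega_a)^{1/|\Lambda|}$.

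We now use Finner's inequality~\cite{Finner}. It states that if each summation variable is an argument of exactly $k$ of the nonnegative functions $F_a$, then $\sum\prod_aF_a^{1/k}\le\prod_a(\sum F_a)^{1/k}$, where each $F_a$ on the right is summed over its own arguments. Our variables are the configurations of single blocks, and $F_a=W_m(\omega_a)\lambda^{-\nu_a}$. We obtain
\beq
Z_m^\V(\Sigma)\,\lambda^{-A\sigma|\Lambda^{\rm b}|/|\Lambda|}\le\sum_\omega W_m(\omega)\lambda^{-\sum_a\nu_a/|\Lambda|}\le\Big[Z_m^\V(\Lambda)\,e^{|\Lambda^{\rm b}|}\Big]^{A/|\Lambda|}.
\eeq
The first step is Jensen's inequality with Eq.~(\ref{density}). The second also uses Eq.~(\ref{upper}) and $M/\lambda\le1$. Since $A/|\Sigma|\to1$,
\beq
\ln Z_m^\V(\Lambda)\ge\psi_m|\Lambda|-(1+\sigma\ln\lambda)|\Lambda^{\rm b}| .
\label{half}
\eeq

For the opposite bound, enclose a connected $\Lambda$ in a square $\Sigma_0$ with $|\partial\Sigma_0|\le2|\partial\Lambda|$, and tile a large square with copies of $\Sigma_0$. Equations~(\ref{lower}) and (\ref{perimeter}) give
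\beq
\psi_m|\Sigma_0|\ge\ln Z_m^\V(\Lambda)+\ln Z_m^\V(\Sigma_0\setminus\Lambda)-C|\partial\Lambda| .
\eeq
Applying Eq.~(\ref{half}) to $\Sigma_0\setminus\Lambda$ proves Eq.~(\ref{surface}) and closes the induction.

Taking $m>{\rm diam}\,\Sigma$, we conclude that Eqs.~(\ref{gap}), (\ref{Peierls}) and (\ref{density}) hold for the unrestricted distribution $\mu_\Sigma$ on $\mathcal P^\V(\Sigma)$.

\medskip\noindent\emph{Absence of positional order.}
We use a version of disagreement percolation and cluster swapping~\cite{swap}, which He~\cite{He2} has applied to dimers. Let $\mu'$ be the translate of $\mu_{\Sigma'}$ by an arbitrary lattice vector. Draw $\omega$ from $\mu_\Sigma$ and, independently, $\omega'$ from $\mu'$. Link each $\gamma\in\omega$ to each $\gamma'\in\omega'$ independently with probability $f(\gamma,\gamma')$. A cluster present in both copies is thus linked to its twin.

In the joint weight, each cluster contributes $w$ and each linked pair contributes $f$. Each unlinked pair contributes $1-f$, whether or not its members are in the same copy. Moving every cluster of a linked component to the other copy therefore preserves the weight, provided these clusters are allowed in both copies. Appendix~\ref{AppL} shows, uniformly in the squares and the translation, that
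\beq
P(\text{one component covers both sites }i\text{ and }j)\le C'r_{ij}^{-4\alpha/5}.
\label{connect}
\eeq

Let $F$ be a function of finitely many spins, with $|F|\le1$. Swapping the components that meet its support is an involution that exchanges $F(\omega)$ and $F(\omega')$. Hence $|\mu_\Sigma(F)-\mu'(F)|$ is at most twice the probability that these components contain a cluster forbidden in one copy. As Eq.~(\ref{connect}) is summable in $j$, this tends to zero when both squares increase to the whole plane. Thus $\mu_\Sigma$ converges to a state $\mu^\V$ that is invariant under all lattice translations.

Now take $\mu'=\mu_\Sigma$ and a second local function with $|G|\le1$. The covariance of $F$ and $G$ is half the mean of $[F(\omega)-F(\omega')][G(\omega)-G(\omega')]$. The same swap reverses the sign of this product unless a component meets both supports. Therefore
\beq
|\langle FG\rangle-\langle F\rangle\langle G\rangle|\le2P(\text{a component meets both supports}).
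\eeq
This gives the decay in Eq.~(\ref{result}). The bound also tends to zero uniformly over all $G$ supported far from $F$, so $\mu^\V$ is trivial at infinity.

By Eqs.~(\ref{shapes}) and (\ref{upper}), a given site belongs to a cluster of more than $s$ sites with probability at most $C'e^{-s/4L}$. With probability tending to one, the boundary condition of $\mu_\Sigma$ therefore does not constrain the spins of a fixed finite set, given all other spins. As the interaction is summable, $\mu^\V$ is a Gibbs state of Eq.~(\ref{H}). Triviality at infinity makes it extremal~\cite{Georgii}.

\medskip\noindent\emph{Order parameter and onset temperature.}
For a vertical rod $\gamma$ anchored in $\Sigma$,
\beq
1\ge\frac{P(\gamma\in\omega)}{w(\gamma)}=\Big\langle\prod_{\gamma'\in\omega}[1-f(\gamma,\gamma')]\Big\rangle\ge1-\sum_{\gamma'}P(\gamma'\in\omega)f(\gamma,\gamma').
\eeq
Tiny rods crossing $\gamma$ contribute at most $zRL(\eta L)^2=R\lambda^{-1/10}$ to the sum. The other crossing rods contribute at most $CR^2/\lambda$, by Eq.~(\ref{density}). With Eq.~(\ref{perimeter}) for the weak pairs, the sum of $w(\gamma)-P(\gamma\in\omega)$ over the vertical rods of a block is at most $CR\lambda^{9/10}$.

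A rod has fewer than $RL$ bonds. Horizontal rods and defects carry on average at most $CRL\sigma$ bonds per block. These bounds pass to $\mu^\V$, where they give
\beq
Q=-4z\sum_{2\le\ell\le RL}(\ell-1)e^{-\beta t(\ell)-\ell/L}+O\big(R^2\lambda^{9/10}/L\big)=-4zL^2[1+o(1)].
\eeq
Interchanging the axes gives the second state and completes the proof of (b).

At fixed field, $\lambda=e^{-\beta\varepsilon}(\beta h)^{-3}$ increases with temperature. For small $h$, parts (a) and (b) show that the lowest temperature $T_c$ at which nematic order occurs satisfies $\beta_c\varepsilon+3\ln\beta_c=3\ln(1/h)+O(1)$. That is,
\beq
T_c=\frac{2[J-g\zeta(\alpha-1)]}{3\ln[g/(B-B_s)]}\,[1+o(1)]\qquad(B\downarrow B_s).
\label{Tc}
\eeq
The nematic phase lies above this temperature and extends at least to $T_c[1+\theta/\varepsilon+o(1)]$. At high temperature the Gibbs state is unique by Dobrushin's theorem~\cite{Georgii}. On cooling at fixed field, the system is thus isotropic, later nematic, and finally isotropic again.

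\section{Summary and conclusions}
\label{Conclusions}

We have proved that the frustrated Ising ferromagnet has a nematic phase for every $\alpha\ge10/3$, and for every $\alpha>3$ with one additional exchange. The nematic phase therefore survives fluctuations in a range of exponents where Ref.~\onlinecite{BRS} left its stability in doubt, and $\alpha<4$ is not necessary for it. That threshold comes from the small wave vector expansion of the interaction. The order found here comes instead from the excluded area of perpendicular rods.

The theorem has limits. It requires a field near saturation and $J/g$ of order one. It does not treat $B=0$, $g\ll J$ or $\alpha\le3$, so the mean-field prediction in that regime is neither proved nor contradicted. We have not classified all Gibbs states or determined the order of the transition, and the constants $\lambda_0$ and $\theta$ are far from optimal.

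The dipolar case $\alpha=3$ presents two obstacles. The second bound in Eq.~(\ref{perimeter}) acquires a logarithm. Moreover, a $2\times2$ cluster has energy $2^{1-\alpha/2}-4[\zeta(\alpha)-1]$ at $h=0$. This is negative at $\alpha=3$, so without the additional exchange such clusters appear before rods of width one.

Reentrance in a field has been observed in magnetic films~\cite{Saratz} and found in mean-field theory for modulated phases~\cite{inverse}. Equation~(\ref{Tc}) gives a proved instance for the nematic phase. For $J_2>2|J_1|$, our result also establishes in the $J_1$-$J_2$ model the kind of phase that Ref.~\onlinecite{GSA} reported at smaller ratios.

\appendix

\section{Energy of a cluster}
\label{AppE}

We separate straight parts from corners, in the spirit of Ref.~\onlinecite{GLL}. Each bond lies in one run, and each junction lies in two. Hence
\beq
E(\gamma)=h|\gamma|+\sum_{\rm runs}[\varepsilon+t(\ell)]-j[\varepsilon+t(1)]+{\sum}'r^{-\alpha},
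\eeq
where the last sum is over pairs of sites with no common run.

Give each junction half of $t(\ell)$ for each run that ends there. Give it also half of $r^{-\alpha}$ for each pair formed by another site of its horizontal run and another site of its vertical run. No term is used more than twice, since a run has two ends and such a pair determines two possible junctions.

A junction with three or four arms receives at least $2^{-\alpha/2}$. A junction with two arms, of $a$ and $b$ further sites, receives
\beq
\frac12\Big[t(a+1)+t(b+1)+\sum_{p=1}^a\sum_{q=1}^b(p^2+q^2)^{-\alpha/2}\Big].
\eeq
Define
\beq
G_a=t(a+1)\,\mathbf 1_{a\le4}+\sum_{p=2}^a(p^2+1)^{-\alpha/2},\qquad1\le a\le5 .
\eeq
We keep only the terms $(p,1)$ and $(1,q)$ with $p,q\le5$, and the term $(2,2)$. This proves Eq.~(\ref{energy}) with
\beq
\varepsilon_\alpha=\min\Big\{2^{-\alpha/2},\ \min_{1\le a,b\le5}\tfrac12\big[2^{-\alpha/2}+G_a+G_b+8^{-\alpha/2}\mathbf 1_{a,b\ge2}\big]\Big\}-t(1).
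\label{epsalpha}
\eeq

The function $2^\alpha\varepsilon_\alpha$ is nondecreasing for $\alpha\ge3$. Indeed, in each candidate for the minimum the $t$ terms combine into powers $(2/r)^\alpha$, $r\ge2$, with nonpositive coefficients. Up to a factor, the rest is $2^{\alpha/2}$ plus terms $(4/u)^{\alpha/2}$, with $u=5,10,17,26$ at most twice each and $u=8$ at most once. This sum is convex, and its derivative at $\alpha=3$ exceeds $0.98-0.80>0$.

It remains to check one value. We use $t(1)=\zeta(\alpha-1)-\zeta(\alpha)$ and $t(\ell+1)=t(\ell)-\sum_{r>\ell}r^{-\alpha}$, with $\zeta(7/3)=1.41516$ and $\zeta(10/3)=1.14736$. The first row of the table shows that $\varepsilon_\alpha>0$ for all $\alpha\ge10/3$.
\begin{center}
\begin{tabular}{l|cccccccc|c}
 & $t(1)$ & $2^{-\alpha/2}$ & $8^{-\alpha/2}$ & $G_1$ & $G_2$ & $G_3$ & $G_4$ & $G_5$ & $\varepsilon_\alpha$\\ \hline
$\alpha=10/3$ & 0.2678 & 0.3150 & 0.0313 & 0.1204 & 0.1407 & 0.1398 & 0.1361 & 0.1032 & 0.0015\\
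$\alpha=3$, with $J'$ & 0.3179 & 0.3536 & 0.0442 & 0.2408 & 0.2532 & 0.2448 & 0.2347 & 0.1429 & 0.0239
\end{tabular}
\end{center}

Adding $-(J'/2)\sum_{r_{ij}=2}S_iS_j$ with $J'=2^{-\alpha}g$ cancels the repulsion at distance two. Equation~(\ref{f}) still holds. The only changes are that $B_s$ decreases by $J'$, $\varepsilon$ increases by $2^{1-\alpha}$, and $t(1)$ decreases by $2^{-\alpha}$. The monotonicity argument is unaffected, so the second row gives $\varepsilon_\alpha>0$ for all $\alpha>3$.

In the $J_1$-$J_2$ model only the diagonal repulsion $4J_2$ remains, and Eq.~(\ref{f}) holds with $\alpha=4$ after rescaling the energy. Here $t=0$, the end energy is $4|J_1|$, and each junction receives at least $2J_2$. Condition~(\ref{window}) becomes $J_2>2|J_1|>0$.

\section{Sums over clusters}
\label{AppS}

Straight shapes contribute at most $2z\sum_\ell e^{-\ell/2L}\le4zL$ to Eq.~(\ref{shapes}). For the others we use $j\ge k-1$ and $2|\gamma|\ge\sum_{\rm runs}\ell$. With $z'=ze^{-\beta\Delta}$, Eq.~(\ref{energy}) gives
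\beq
w(\gamma)e^{|\gamma|/2L}\le e^{\beta\Delta}\prod_{\rm runs}z'e^{-\ell/4L}.
\eeq
The runs form a connected graph whose edges are the junctions. Choose a rooted spanning tree. Each site of a run carries at most one child.

Let $\xi_d$ be the total weight of trees of depth at most $d$ whose first run passes through a given site in a given direction, with $\xi_0=0$. If $\xi_d\le1/(8L)$, then
\beq
\xi_{d+1}\le z'\sum_\ell\ell e^{-\ell/4L}(1+\xi_d)^\ell\le z'\sum_\ell\ell e^{-\ell/8L}\le64z'L^2 .
\eeq
When $512\lambda e^{-\beta\Delta}\le1$, induction gives $\xi_d\le\xi=64z'L^2\le1/(8L)$ for all $d$. The root has at least one child, so shapes with junctions contribute at most
\beq
2z\sum_\ell e^{-\ell/4L}[(1+\xi)^\ell-1]\le Cz\xi L^2\le CzL\,\lambda e^{-\beta\Delta}.
\eeq
This proves Eq.~(\ref{shapes}).

In the regime of part (b), $L\ge e^{\beta\varepsilon/3}$. Our choice of $\theta$ then makes both $e^{-\beta\Delta}$ and $\beta^2L^{-1/4}$ at most $\lambda^{-30}$ for large $\beta$. In the first sum of Eq.~(\ref{weak}), single sites contribute at most $C\lambda/L$, straight clusters longer than $RL$ at most $C\lambda e^{-R/2}$, and clusters with junctions at most $C\lambda^2e^{-\beta\Delta}$. The total is below $\lambda^{-20}$.

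For the second sum we distinguish three cases.

(i) One cluster is a defect. For all $\gamma\in x$ and $\gamma'\in y$,
\beq
f(\gamma,\gamma')\le Ce^{(|\gamma|+|\gamma'|)/4L}(1+|x-y|)^{-\alpha}.
\eeq
This follows from $f\le1$ if $|x-y|\le2$ or $|\gamma|+|\gamma'|\ge L|x-y|/6$. Otherwise the clusters are at least $L|x-y|/6$ apart, and it follows from Eq.~(\ref{f}) and $\beta L^{2-\alpha}\le1$. These pairs contribute at most $C\lambda^{-19}(1+|x-y|)^{-2\alpha}$.

(ii) Both are rods and $|x-y|\ge10R$. Then $f\le C\beta R^2L^{-1}|x-y|^{-\alpha}$, and the pairs have total weight at most $4\lambda^2$.

(iii) Both are rods and $|x-y|<10R$. If they are at least $L^{3/4}$ apart, then $f\le\beta R^2L^{-1/4}$. Two given shapes have at most $CRL^{7/4}$ relative positions in which they are closer without crossing. Such pairs have total weight at most $CR\lambda^2L^{-1/4}$. This case contributes at most $CR^4\lambda^{-28}$.

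Adding the three cases proves Eq.~(\ref{weak}).

\section{Connection probability}
\label{AppL}

We first bound the probability that one component contains clusters anchored in two given blocks $x$ and $y$. Gaps and contours of $\omega'$ refer to its translated grid, which changes block distances by at most one.

Take a self-avoiding path of links between two such clusters. To each non-tiny horizontal rod on the path we assign an object of its own copy. This is its block, if that is a gap, and otherwise an outer contour whose hull is within distance $R$. Starting from the first cluster, move along the path until one of the following happens.
\begin{enumerate}
\item A weak link is traversed. Record the blocks of its two ends.
\item A crossing link leads to a non-tiny horizontal rod. Record its object, and jump to the last rod of the path to which that object is assigned.
\item Twenty crossing links have been traversed without either event. The clusters reached include ten tiny rods, each sharing a column with the previous one and lying within $RL$ rows of it. Call this a \emph{ladder} and record the block of its first rod.
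\end{enumerate}
Repeat from the cluster reached until the path ends. The recorded gaps and contours are distinct, and the ladders use disjoint rods. Each record starts within $CR$ blocks of the cluster reached in the previous step, and the last one ends within $CR$ blocks of $y$.

Fix a list of records. Its occurrence implies six events, which concern the weak links, the ladders, and the gaps and contours of each copy. The last four obey the product bounds (\ref{gap}) and (\ref{Peierls}).

For the ladders we use Eq.~(\ref{upper}). The first rod contributes at most $2\eta\lambda$ and each further rod at most $CR\eta^2\lambda$. Each ladder therefore gives a factor
\beq
2\lambda^{9/20}\big(CR\lambda^{-1/10}\big)^9\le\lambda^{-2/5}.
\eeq

The weak links form strings of consecutive links, and different strings share no cluster. Let $\mathsf T_{uv}$ be the matrix $\sqrt{w(\gamma)}f(\gamma,\gamma')\sqrt{w(\gamma')}$ on weak pairs $\gamma\in u$, $\gamma'\in v$. Equation~(\ref{weak}) bounds its Hilbert--Schmidt norm by $\lambda^{-5}(1+|u-v|)^{-\alpha}$. By Eq.~(\ref{upper}), a string through the blocks $u_0,\dots,u_k$ gives a factor at most
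\beq
2\big(\sqrt w,\ \mathsf T_{u_0u_1}\cdots\mathsf T_{u_{k-1}u_k}\sqrt w\big)\le6\lambda\prod_i\|\mathsf T_{u_{i-1}u_i}\| .
\eeq
The factor $2$ chooses the copy of the first cluster. Summing over the divisions into strings costs a further factor $2$ per link. Each weak link thus gives at most $\lambda^{-3}(1+|u-v|)^{-\alpha}$.

We combine the six bounds by H\"older's inequality, with power $9/10$ for the weak links and $1/50$ for each of the other five. The result is a product over the records. Sum the factor of one record over all steps that lead from a block $u$ to a block $v$. A ladder or gap requires $|u-v|\le CR$. A contour requires $k\ge|u-v|/(CR)$ blocks, and there are at most $(CRk)^2(CR^2)^k$ choices of size $k$. For large $\lambda$ the sum is therefore at most
\beq
\lambda^{-1/200}q(u-v),\qquad q(u)=(1+|u|)^{-9\alpha/10}.
\eeq
Since $9\alpha/10>2$, the convolution satisfies $q*q\le Cq$. The sum over the number of records is a convergent geometric series, and $x$ and $y$ are connected with probability at most $C'q(x-y)$.

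Finally, by Eqs.~(\ref{shapes}) and (\ref{upper}), the clusters covering the sites $i$ and $j$ have at most $4\alpha L\ln r_{ij}$ sites, except with probability $C'r_{ij}^{-\alpha}$. This leaves at most $C(1+\ln r_{ij})^4$ choices for the blocks of their anchors. Summing over them gives Eq.~(\ref{connect}).

\end{document}
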